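\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Conditional Spectra from Principal Minors]
{Gaussian Conditional Spectra from Principal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Zhao's theorem on the conditional spectra of a
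Gaussian image of a Hilbert two-form, with all its conclusions and constants.
Averaging over one row preserves a half-plane, and this yields the spectra and
their interlacing. One moment bound for a partly revealed minor, applied to
independent replicas of a random minor, yields the concentration criterion.
Swapping two rows turns it into the covariance tail criterion. The proof needs
no convex order, hypercontractivity, negative correlation, or comparison of
conditioned degrees.
\end{abstract}
\maketitle

\section{The theorem on conditional spectra}

Zhao \cite[Theorem~1]{Zhao1} described the spectrum of a Gaussian skew operator
while its rows are being revealed, and determined when its determinant
concentrates. We reprove that result, restated in full as Theorem~\ref{thm:main},
from two facts about principal minors. Their conditional generating polynomial
has no zero in a half-plane (Lemma~\ref{lem:zero}), and a normalized minor has
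bounded moments while a fixed fraction of its rows stays hidden
(Lemma~\ref{lem:moment}).

The first fact is an induction over the rows and replaces the
stability-preserving differential operators of \cite{Zhao1}. The second is an
integration by parts and replaces convex order. The main saving is in part~(c),
where the two facts bound every moment of the determinant through the overlap of
independent random minors, in one argument for bounded and unbounded degree.
Hypercontractivity, Newton's inequalities, negative correlation and the
stochastic ordering of conditioned degrees all drop out. We do not recover the
quantitative chaos estimates that \cite{Zhao1} proves along the way, which are
not part of the theorem, and we do not revisit its application to Wiener area.

The following ingredients come from \cite{Zhao1} and are proved again here: the
contraction and response formulas; the coefficientwise bound on the dilation,
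with its Schatten consequences and extremal example; the sampling law, the
low-order overlap counts and inequality \eqref{eq:Sigma}; the idea of retaining
rows at random; the slow-variation recursion; and the final stopping argument.
The later paper \cite{Zhao2} proves the half-plane property of the unconditioned
polynomial by differential operators, and also uses the swap identity
\eqref{eq:swap}. The convexity behind Lemma~\ref{lem:zero} is standard for stable
polynomials \cite{COSW,BB,Wagner}, and Lemma~\ref{lem:poisson} is an estimate of
Sz\'asz type (compare \cite{BB}). For expected characteristic polynomials see
\cite{MSS}, for zeros of nonsymmetric minor polynomials \cite{AASV}, for
row-by-row estimates of Gaussian determinants \cite{Barvinok}, and for general
predictable criteria \cite{KLS}.

\paragraph{Notation and preliminaries.}
We work with real separable Hilbert spaces. A compact operator $T$ with singular
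values $s_j$ has counting function $N_T(t)=\#\{j:s_j>t\}$ and Schatten
(quasi-)norm $\|T\|_p=(\sum_js_j^p)^{1/p}$, which is finite exactly on $\Sp_p$.
Exterior powers are normed so that the increasing wedges of an orthonormal basis
are orthonormal. A skew-adjoint $T\in\Sp_2$ corresponds to a two-form $\omega_T$,
with $x\otimes y-y\otimes x$ corresponding to $x\wedge y$. The normal form
$\omega_T=\sum_l\sigma_l\,x_{2l-1}\wedge x_{2l}$, with $(x_s)$ orthonormal and
$\sigma_l\ge0$, gives
\begin{equation}\label{eq:Z}
 \begin{gathered}
 Z_T(\lambda):=\det{}_2(\Id+\lambda T)=\prod_l(1+\lambda^2\sigma_l^2)
 =\sum_{k\ge0}\|\omega_T^{\wedge k}/k!\|^2\lambda^{2k},\\
 \mathcal R_T(\lambda):=\tr[\lambda^2T^*T(\Id+\lambda^2T^*T)^{-1}]
 =\lambda Z_T'(\lambda)/Z_T(\lambda).
 \end{gathered}
\end{equation}

The data are Hilbert spaces $H,K$, a trace-class $Q\ge0$ on $H$, and a two-form
\[
 \eta=\sum_h\sqrt{b_h}\,\theta_h\in\Lambda^2K,\qquad
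 \theta_h=f_{2h-1}\wedge f_{2h},\qquad b_h>0,
\]
with $(f_s)$ orthonormal. We call the $\theta_h$ the \emph{planes} and write $B$
for the operator of $\eta$. Let $q_i$ be the positive eigenvalues of $Q$, with
orthonormal eigenvectors $\varphi_i$. Products over finite sets are written
$q_I=\prod_{i\in I}q_i$, the elementary symmetric functions are
$e_r(q)=\sum_{|I|=r}q_I$, and $\tau_Q(t)=\sum_{q_i\le t}q_i$.

Let $G:K\to L^2(\Omega;H)$ be a linear, centered, jointly Gaussian family with
$\E[Gf\otimes Gg]=\langle f,g\rangle Q$. Equivalently,
$Gf=\sum_i\sqrt{q_i}\,\xi_i(f)\varphi_i$, where the \emph{rows} $\xi_i$ are
independent isonormal processes on $K$. The rows in a set $J$ generate the
$\sigma$-field $\F_J$, and $\Pi_r$ projects onto the Wiener chaos of order $r$
\cite{Janson}. For a positive trace-class $C=\sum_sc_s\,x_s\otimes x_s$ in
spectral form, put $\mathcal Q_\xi(C)=\sum_sc_s\xi(x_s)^2$. This is additive in
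$C$, with mean $\tr C$ and variance $2\tr C^2$. If $C$ is random and independent
of $\xi$, the definition is applied conditionally.

A \emph{rule} reveals distinct rows $i_1,i_2,\dots$, where $i_j$ is measurable
for $\G_{j-1}=\sigma(i_s,\xi_{i_s}:s<j)$ and almost surely no row is left out. We
fix a rule and put $J_j=\{i_1,\dots,i_j\}$. The \emph{stages} are $j=0,1,\dots$,
as long as rows last, together with a terminal stage $*$.

\paragraph{The finite-dimensional observation.}
Suppose $H$ and $K$ are finite dimensional. For symmetric matrices $C_i$ on $K$,
with $\partial_C$ the derivative in the symmetric variable $M$ along $C$, set
\[
 \Phi_\lambda(\boldsymbol C)
 =\Bigl[\prod_i(1+q_i\partial_{C_i})\det(\Id+\lambda BM)\Bigr]_{M=0}.
\]
The tuple $\boldsymbol C^J$ has entries $\xi_i\xi_i^\top$ for $i\in J$ and $\Id$
for $i\notin J$. Gradients in $C_i$ refer to the trace pairing.

\begin{theorem}[Zhao]\label{thm:main}
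\textup{(a) Spectra and responses.}
For $r\ge1$ the map $x_1\wedge\dots\wedge x_r\mapsto Gx_1\wedge\dots\wedge Gx_r$
has a unique continuous linear extension
$\Gamma_r:\Lambda^rK\to L^2(\Omega;\Lambda^rH)$, and
$\E\|\Gamma_rw\|^2=r!e_r(q)\|w\|^2$. The skew operator $A$ with
$\omega_A=\Gamma_2\eta$ belongs to $L^2(\Omega;\Sp_2)$. Its mean determinant is
the entire function
\begin{equation}\label{eq:P}
 P(\lambda):=\E Z_A(\lambda)=\sum_{k\ge0}\beta_k\lambda^{2k},\qquad
 \beta_k=(2k)!e_{2k}(q)\|\eta^{\wedge k}/k!\|^2=(2k)!e_{2k}(q)e_k(b).
\end{equation}
Some nonrandom skew-adjoint $T\in\Sp_2(H)$ has $Z_T=P$. It satisfies
$\|T\|_2^2=4e_2(q)\|\eta\|^2=\E\|A\|_2^2$, and $q,b$ determine its nonzero
eigenvalues and their multiplicities. With probability one, every finite $J$ has
a skew-adjoint $T_J\in\Sp_2(H)$ with $Z_{T_J}=P_J:=\E[Z_A\mid\F_J]$. For
$i\notin J$, one spectrum, obtained by deleting row $i$, interlaces both that of
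$T_J$ and that of $T_{J\cup\{i\}}$, and $|N_{T_J}(t)-N_{T_{J\cup\{i\}}}(t)|\le2$
for all $t>0$.

In finite dimensions $P_J=\Phi_\lambda(\boldsymbol C^J)$. The gradients
$H_{i\mid J}=\nabla_{C_i}\log\Phi_\lambda(\boldsymbol C^J)$, for $i\notin J$ and
$\lambda\ge0$, extend to arbitrary dimensions as positive, $\F_J$-measurable,
trace-class operators with
\begin{equation}\label{eq:response}
 \frac{P_{J\cup\{i\}}}{P_J}=1-\tr H_{i\mid J}+\mathcal Q_{\xi_i}(H_{i\mid J}),
 \qquad \tr H_{i\mid J}<1,\qquad \sum_{i\notin J}H_{i\mid J}\le\Id,
\end{equation}
where the series is trace-norm convergent.

\smallskip\noindent\textup{(b) Comparison at all stages.}
Write $P_j=P_{J_j}$, $T_j=T_{J_j}$, $P_*=Z_A$ and $T_*=A$. Let $L$ be the infimum,
possibly $\infty$, of all $\ell\ge1$ such that
\begin{equation}\label{eq:dilation}
 P(\lambda/\ell)\le P_j(\lambda)\le P(\ell\lambda)
 \qquad\text{for every stage $j$ and every $\lambda\ge0$}.
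\end{equation}
Then $L$ is measurable and $\Pbb(L>\ell)\le5/\ell$ for $\ell\ge1$. No larger power
of $1/\ell$ gives a bound valid for all models. There is a single almost sure
event on which $L$ is a finite minimum, every $T_j$ lies in $\Sp_p$ for $p\ge2$,
\begin{equation}\label{eq:schatten}
 L^{-1}\|T\|_p\le\|T_j\|_p\le L\|T\|_p\qquad\text{for all $j$ and $0<p<2$},
\end{equation}
and, provided $T\ne0$,
\begin{equation}\label{eq:asymptotic}
 \log P_j(\lambda)\sim\log P(\lambda),\qquad
 \mathcal R_{T_j}(\lambda)\sim\mathcal R_T(\lambda)
 \qquad\text{as $\lambda\to\infty$, uniformly in $j$}.
\end{equation}
Moreover, for each stage and $0<p<2$,
\begin{equation}\label{eq:meanschatten}
 \frac{5^{-p}}{p+1}\|T\|_p^p\le\E\|T_j\|_p^p\le\|T\|_p^p .
\end{equation}
The terms in \eqref{eq:schatten} and \eqref{eq:meanschatten} may be infinite.

\smallskip\noindent\textup{(c) Concentration.}
Put $D=Z_A/P$ and $d=\lambda P'/(2P)$. Regarding \eqref{eq:P} as a function of
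$q$ and $b$, put
\begin{gather*}
 \pi_a=\frac{q_a\partial_{q_a}P}{P},\qquad
 u_{ah}=\frac{q_ab_h\partial_{q_a}\partial_{b_h}P}{P},\qquad
 v_{aa'}=\frac{q_aq_{a'}\partial_{q_a}\partial_{q_{a'}}P}{P},\\
 \Sigma=\sum_a\pi_a^2,\qquad
 U^2=\frac{\sum_{a,h}u_{ah}^2}{(1+d)^2},\qquad
 V^2=\frac{\sum_{a<a'}v_{aa'}^2}{(1+d)^2}\qquad(U,V\ge0).
\end{gather*}
For an arbitrary sequence of models, rules and scales $\lambda$, the following
are equivalent:
\begin{itemize}
\item[\textup{(i)}] $D\to1$ in probability;
\item[\textup{(ii)}] $U+V\to0$;
\item[\textup{(iii)}] $\sup_j|P_j/P-1|\to0$ in $L^p$ for all $0<p<\infty$;
\item[\textup{(iv)}] $\mathcal V:=\sum_{j\ge1}\tr H_{i_j\mid J_{j-1}}^2\to0$ in
probability.
\end{itemize}
When $d\to\infty$, they hold exactly if $\Sigma/d\to0$. When $Q$ and $B$ are fixed
and of infinite rank and $\lambda\to\infty$, they are equivalent to each of the
following: $\|\Pi_4D\|_2\to0$; $tN_Q(t)/\tau_Q(t)\to0$ as $t\downarrow0$; slow
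variation of $\tau_Q$ at zero.
\end{theorem}

The event $\{(i_1,\dots,i_j)=(a_1,\dots,a_j)\}$ belongs to
$\F_{\{a_1,\dots,a_{j-1}\}}$, and on it $\G_j$ agrees with
$\F_{\{a_1,\dots,a_j\}}$. Hence $P_j=\E[Z_A\mid\G_j]$, and $\xi_{i_j}$ is
isonormal and independent of $\G_{j-1}$. Since no row is left out, $P_j$
converges to $Z_A$.

\section{Conditional minors}

\subsection{Contractions}
Let $\iota_x$ be the adjoint of exterior multiplication by $x$. For
$w\in\Lambda^nK$, define $C_w\ge0$ on $K$ by
$\langle x,C_wx\rangle=\|\iota_xw\|^2$. If $x$ belongs to an orthonormal basis,
this number is the sum of the squared coefficients of $w$ on the basis wedges
containing $x$. Therefore
\begin{equation}\label{eq:Cw}
 \tr C_w=n\|w\|^2,\qquad C_w\le\|w\|^2\Id .
\end{equation}
For a row $\xi$ independent of $w$, put $\iota_\xi w=\sum_x\xi(x)\iota_xw$,
summed over an orthonormal basis. Then $\|\iota_\xi w\|^2=\mathcal Q_\xi(C_w)$,
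which has conditional mean $n\|w\|^2$. Let $\iota_I$ contract with the rows of
$I$ in increasing order. It is bounded into $L^2$, and a change of order affects
only the sign, as one sees on algebraic wedges. For $|I|=n$, contracting with the
rows of $I\cap J$ first and integrating the others gives
\begin{equation}\label{eq:contract}
 \E[(\iota_Iw)^2\mid\F_J]=|I\setminus J|!\,\|\iota_{I\cap J}w\|^2 .
\end{equation}
Thus $\Gamma_rw=\sum_{|I|=r}\sqrt{q_I}(\iota_Iw)\bigwedge_{i\in I}\varphi_i$ has
the stated norm. It is the prescribed map on algebraic wedges, which are dense.

Put $\eta_k=\eta^{\wedge k}/k!=\sum_{|S|=k}\sqrt{b_S}\bigwedge_{h\in S}\theta_h$,
so that $\|\eta_k\|^2=e_k(b)$. The identity
$\omega_A^{\wedge k}/k!=\Gamma_{2k}\eta_k$ is clear for finitely many planes, and
both sides are continuous in probability as functions of $\eta$. Up to sign, the
coefficients of the left side are the Pfaffians of the principal submatrices
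$A_I$. So $\det A_I=q_I(\iota_I\eta_k)^2$ for $|I|=2k$, while odd minors vanish.
By \eqref{eq:Z} and conditional Tonelli,
\begin{equation}\label{eq:minors}
 P_J=\sum_I\lambda^{|I|}W_I^J,\qquad
 W_I^J:=\E[\det A_I\mid\F_J]\ge0,\qquad
 W_I^\varnothing=(2k)!\,q_Ie_k(b)\quad(|I|=2k).
\end{equation}
This proves \eqref{eq:P}. Since $\beta_k\le(\|\eta\|\tr Q)^{2k}/k!$, the function
$P$ is entire, and almost surely so are all the countably many $P_J$. Note that
$W_I^J$ depends only on the rows in $I\cap J$.

\subsection{Averaging one row}
Let $\mathbb H$ be the open right half-plane together with the point $0$.

\begin{lemma}[Half-plane]\label{lem:zero}
For finite row sets $N$ and $J$, the polynomial
$F_N^J(z)=\sum_{I\subseteq N}W_I^Jz_I$ almost surely has no zero in
$\mathbb H^N$.
\end{lemma}

\begin{proof}
We may assume $J\subseteq N$, and we induct downward on $J$. For $J=N$, deleting
the indices with $z_a=0$ reduces us to the case where all $\re z_a>0$. Then
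$F_N^N(z)=z_N\det(\operatorname{diag}(1/z_a)+A_N)$, and this matrix is invertible
because its Hermitian part is positive definite.

Assume the claim for $J$. Take $i\in J$ and write $F_N^J=F_0+z_iF_1$, where
$F_0,F_1$ involve only the other variables. This affine function of $z_i$ has no
zero in $\mathbb H$ if and only if
\begin{equation}\label{eq:halfplane}
 F_0\ne0\qquad\text{and}\qquad\re(F_1\overline{F_0})\ge0 .
\end{equation}
The minors in $F_0$ do not involve row $i$. Conditioning on
$\F_{J\setminus\{i\}}$ therefore fixes $F_0$ and averages $F_1$. This preserves
\eqref{eq:halfplane}, first for a countable dense set of values of the other
variables, and then for all values by continuity.
\end{proof}

Fix $J$ and put $p_N(\lambda)=F_N^J(\lambda,\dots,\lambda)$. This even real
polynomial has $p_N(0)=1$ and no zero with positive real part. Hence
$p_N=\prod_l(1+\lambda^2\sigma_{N,l}^2)$, where
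$\sigma_{N,1}\ge\sigma_{N,2}\ge\dots\ge0$ and at most $|N|/2$ terms are nonzero.
The polynomial $\chi_N(y)=y^{|N|}p_N(\mathrm i/y)$ is monic and real, and its
nonzero roots are the nonzero $\pm\sigma_{N,l}$. For any $i\in N$ and
$\operatorname{Im}y>0$, apply \eqref{eq:halfplane} with all variables equal to
$\lambda=\mathrm i/y$. It shows that
\[
 \frac{\chi_N(y)}{\chi_{N\setminus\{i\}}(y)}
 =\mathrm i\Bigl(\frac1\lambda+\frac{F_1}{F_0}\Bigr)
\]
has positive imaginary part. A real rational function that maps the upper
half-plane into itself has simple, real, alternating zeros and poles (see
\cite{Wagner} for this classical fact). Consequently
\begin{equation}\label{eq:interlace}
 \sigma_{N,l}\ge\sigma_{N\setminus\{i\},l}\ge\sigma_{N,l+1}.
\end{equation}

As $N$ exhausts the rows, $\sigma_{N,l}$ therefore increases to a limit
$\sigma_l$, and monotone convergence gives $P_J=\prod_l(1+\lambda^2\sigma_l^2)$.
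In particular $\sum_l\sigma_l^2<\infty$. Define $T_J$ by
$\omega_{T_J}=\sum_l\sigma_l\,\varphi_{2l-1}\wedge\varphi_{2l}$, and put
$T=T_\varnothing$. The zeros of $P$ determine the nonzero spectrum of $T$, and
its quadratic coefficient gives $\|T\|_2^2=2\beta_1=\E\|A\|_2^2$. The
row-deleted spectrum $\sigma_l'=\lim_N\sigma_{N\setminus\{i\},l}$ satisfies
$\sigma_l\ge\sigma_l'\ge\sigma_{l+1}$ by \eqref{eq:interlace}, and it is the same
for $J$ and $J\cup\{i\}$. So both counting functions exceed
$2\#\{l:\sigma_l'>t\}$ by either $0$ or $2$.

\subsection{Responses}
For $|I|=2k$ and $n=|I\setminus J|\ge1$, put $C_I^J=q_I(n-1)!\,C_w$ with
$w=\iota_{I\cap J}\eta_k$. For odd $|I|$ put $C_I^J=0$. By \eqref{eq:Cw} and
\eqref{eq:contract},
\begin{equation}\label{eq:step}
 W_I^{J\cup\{i\}}=\mathcal Q_{\xi_i}(C_I^J)\quad(i\in I\setminus J),\qquad
 \tr C_I^J=W_I^J,\qquad 0\le nC_I^J\le W_I^J\,\Id .
\end{equation}
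In any dimension we define $H_{i\mid J}=P_J^{-1}\sum_{I\ni i}\lambda^{|I|}C_I^J$.
Summing \eqref{eq:step} over $I$ proves \eqref{eq:response}. Indeed, minors
avoiding $i$ do not change when row $i$ is revealed. The empty set is one of
them, so $\tr H_{i\mid J}\le1-1/P_J$. In $\sum_{i\notin J}H_{i\mid J}$ each
$C_I^J$ occurs $n$ times, so this sum is at most $\Id$ and has trace at most
$\lambda P_J'/P_J<\infty$.

It remains to identify $H_{i\mid J}$ with the gradient. In finite dimensions
$A=\Xi B\Xi^\top$, where $\Xi$ has rows $\sqrt{q_i}\,\xi_i^\top$. Thus
$Z_A=\det(\Id+\lambda B\sum_iq_i\xi_i\xi_i^\top)$. A determinant is affine along
rank-one directions, so translating $M$ by $q_i\xi_i\xi_i^\top$ acts on it as
$1+q_i\partial_{\xi_i\xi_i^\top}$. Translations commute with derivatives, whence
$Z_A=\Phi_\lambda((\xi_i\xi_i^\top)_i)$. Since $\Phi_\lambda$ is affine in each
$C_i$, conditioning gives $P_J=\Phi_\lambda(\boldsymbol C^J)$ and
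\[
 P_{J\cup\{i\}}-P_J
 =\tr\bigl[\nabla_{C_i}\Phi_\lambda(\boldsymbol C^J)(\xi_i\xi_i^\top-\Id)\bigr].
\]
Comparing the quadratic part in $\xi_i$ with \eqref{eq:response} yields
$\nabla_{C_i}\Phi_\lambda(\boldsymbol C^J)=P_JH_{i\mid J}$.

In general, truncate to finitely many rows and planes. By \eqref{eq:Cw}, the map
$x\mapsto\iota_xw$ has Hilbert--Schmidt norm $\sqrt n\|w\|$. So each $C_I^J$
converges in $L^1(\Omega;\Sp_1)$ as the truncation is removed, with expected
trace at most $W_I^\varnothing$. By dominated convergence, the finite-dimensional
gradients tend to $H_{i\mid J}$ in trace norm, in probability. This completes
part~(a).

\section{Comparison of the spectra}

\subsection{Moments of one minor}
For $W_I^\varnothing>0$ and any row set $J$, put
\[
 X_I=\frac{\det A_I}{W_I^\varnothing},\qquad X_I^J=\E[X_I\mid\F_J],\qquad
 \kappa(I,J)=\frac{1+|I|}{1+|I\setminus J|}.
\]

\begin{lemma}[Partly revealed minors]\label{lem:moment}
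For integers $p\ge1$ we have $\|X_I^J\|_p\le\kappa(I,J)^{p-1}$. If
$I\ne\varnothing$, then also $\Pbb(X_I\le y)\le|I|\sqrt{2y/\pi}$ for $y>0$.
\end{lemma}

\begin{proof}
Reveal the rows of $I$ one at a time, starting with those in $J$. When $n$ rows
are still hidden, \eqref{eq:step} shows that the next one multiplies the
conditional mean by $R=\sum_sc_sg_s^2>0$. Here, given the past, the $g_s$ are
independent standard normal variables, $\sum_sc_s=1$, and $0\le c_s\le1/n$.
Conditionally on the past, Gaussian integration by parts gives
\[
 \E[R\psi(R)]=\E\psi(R)+2\E[R'\psi'(R)],\qquad
 0\le R':=\sum_sc_s^2g_s^2\le R/n .
\]
The choice $\psi(y)=y^t$ yields
$\E R^{t+1}\le(1+2t/n)\E R^t\le(1+1/n)^{2t}\E R^t$ for integers $t\ge0$. Thus
$\E R^p\le(1+1/n)^{p(p-1)}$. The product over $|I\setminus J|<n\le|I|$ telescopes
to the first claim.

The choice $\psi(y)=(y+\eps)^{-1/2}$ yields
$(1-1/n)\E\psi(R)\le\E[R\psi(R)]\le\E\sqrt R\le1$. So $\E R^{-1/2}\le n/(n-1)$
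for $n\ge2$. For $n=1$ the operator $C_w=w\otimes w$ has rank one, so $R=g^2$.
Hence $X_I=g^2X'$, where $g$ is standard normal and independent of $X'$, and
$\E(X')^{-1/2}\le|I|$. Now use $\Pbb(g^2\le y)\le\sqrt{2y/\pi}$.
\end{proof}

\subsection{The dilation}
If $\beta_k>0$, let $Y_k=\beta_k^{-1}\sum_{|I|=2k}\det A_I$, a convex combination
of the $X_I$. Otherwise let $Y_k=1$. With $Y_{k,j}=\E[Y_k\mid\G_j]$ and
$Y_{k,*}=Y_k$, we have $P_j=\sum_k\beta_kY_{k,j}\lambda^{2k}$ and $Y_{0,j}=1$.
For $k\ge1$ and $\beta_k>0$, integrating the small-ball bound of
Lemma~\ref{lem:moment} and using convexity gives
$\E(3y-Y_k)_+\le\frac43k\sqrt{2/\pi}\,(3y)^{3/2}$. Doob's inequality for the
submartingale $(3y-Y_{k,j})_+$ then gives
\[
 \Pbb\bigl(\inf\nolimits_jY_{k,j}<y\bigr)\le\frac{\E(3y-Y_k)_+}{2y}\le3k\sqrt y .
\]
Also $\Pbb(\sup_jY_{k,j}>y)\le1/y$. For $\ell>1$, let $E_k(\ell)$ be the event
that $Y_{k,j}\notin[\ell^{-2k},\ell^{2k}]$ at some stage. Then
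\begin{equation}\label{eq:union}
 \sum_{k\ge1}\Pbb(E_k(\ell))\le\sum_{k\ge1}(3k\ell^{-k}+\ell^{-2k})
 =\frac{3\ell}{(\ell-1)^2}+\frac1{\ell^2-1}.
\end{equation}
For $\ell\ge5$ this is at most $(\frac{75}{16}+\frac5{24})/\ell<5/\ell$.

The set of $\ell$ satisfying \eqref{eq:dilation} is empty or a closed half-line,
and rational $\lambda$ suffice to test it. So $L$ is measurable, and it is a
minimum when finite. If no $E_k(\ell)$ occurs, then $L\le\ell$. This proves
$\Pbb(L>\ell)\le5/\ell$, the range $\ell<5$ being trivial.

By \eqref{eq:union} and Borel--Cantelli, there is an almost sure event $\Omega_0$
on which all the $T_j$ are defined and the following holds. For some integer
$\ell$ no $E_k(\ell)$ occurs, and for every rational $\ell>1$ only finitely many
occur. Put $f(t)=\log P(e^t)$ and $f_j(t)=\log P_j(e^t)$. On $\Omega_0$,
absorbing the finitely many exceptional coefficients into a constant, we find for
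each $\eps>0$ a finite $c=c(\eps,\omega)$ with
\begin{equation}\label{eq:shift}
 f(t-\eps)-c\le f_j(t)\le f(t+\eps)+c\qquad\text{for all $j$ and $t$}.
\end{equation}

\subsection{Schatten norms and sharpness}
For $0<p<2$, scaling each factor in \eqref{eq:Z} shows that
$\|T\|_p^p=c_p\int_0^\infty\lambda^{-p-1}\log Z_T(\lambda)\,d\lambda$ for every
skew-adjoint $T\in\Sp_2$, with $0<c_p<\infty$. So \eqref{eq:dilation} implies
\eqref{eq:schatten}, and $\E\log P_j\le\log P$ implies the upper bound in
\eqref{eq:meanschatten}. Since $\Pbb(5/L<y)\le y$, we have
$\E(5/L)^p\ge\int_0^1y^p\,dy$, which with \eqref{eq:schatten} gives the lower
bound. For $p\ge2$, use $\Sp_2\subseteq\Sp_p$.

For sharpness take $H=K=\mathbb R^2$, $Q=\Id$ and $\eta=f_1\wedge f_2$. Then
$P=1+2\lambda^2$ and $Z_A=1+\lambda^2\|\xi_1\|^2g^2$, with $g$ standard normal
and independent of $\xi_1$. Hence $L\ge(\|\xi_1\||g|)^{-1}$, and
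$\Pbb(L>\ell)\ge\Pbb(\|\xi_1\|\le1)\Pbb(|g|<1/\ell)\ge c/\ell$ for $\ell\ge1$.

\subsection{Asymptotics by convexity}
Work on $\Omega_0$ and let $T\ne0$. By \eqref{eq:Z}, the $f_j$ are convex,
$f_j'(t)=\mathcal R_{T_j}(e^t)$, and $f'(t)=\mathcal R_T(e^t)$. Moreover a shift
of $t$ by $s$ changes each of $f$ and $f'$ by a factor of at most $e^{2|s|}$. As
$f(t)\to\infty$, \eqref{eq:shift} gives $f_j\sim f$ uniformly in $j$.

For $\delta>2\eps$, convexity places $\delta f_j'(t)$ between
$f_j(t)-f_j(t-\delta)$ and $f_j(t+\delta)-f_j(t)$. So \eqref{eq:shift} gives
\[
 (\delta-2\eps)e^{-2\delta}f'(t)-2c\le\delta f_j'(t)
 \le(\delta+2\eps)e^{4\delta}f'(t)+2c .
\]
If $T$ has infinite rank, then $f'(t)\to\infty$, and we let $t\to\infty$,
$\eps\to0$, $\delta\to0$ in this order. If $T$ has finite rank, the $P_j$ are
polynomials whose coefficients are comparable to those of $P$ uniformly in $j$.
Then $\lambda P_j'/P_j\to\deg P$ uniformly in $j$. This proves
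\eqref{eq:asymptotic} and completes part~(b).

\section{Concentration through replicas}

\subsection{Sampling a minor}
Independently of the rows, choose a row set $I$ and a set $S$ of planes with
\[
 \sP(I,S)=(2k)!\,\lambda^{2k}q_Ib_S/P\qquad\text{for }|I|=2k,\ |S|=k .
\]
We write $\sE$ for expectation in this sampling. By \eqref{eq:minors},
$D=\sE X_I$. Differentiation gives $\pi_a=\sP(a\in I)$,
$u_{ah}=\sP(a\in I,h\in S)$ and $v_{aa'}=\sP(a,a'\in I)$. The generating function
of $|S|$ is $P(\lambda\sqrt z)/P(\lambda)$. Since $P=Z_T$, the variable $|S|$ is a
sum of independent Bernoulli variables, with mean $d$. So $m=|I|$ has all
moments, and
\begin{equation}\label{eq:size}
 \sE m=2d,\qquad \sE(m-2d)^2\le4d,\qquad \sE(4/9)^m\le e^{-65d/81}\le e^{-d/2}.
\end{equation}
In particular $\|D\|_p\le\sE(1+m)^{p-1}<\infty$ by Lemma~\ref{lem:moment}.

\begin{lemma}[Exponential moments]\label{lem:poisson}
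For each $c>0$ there is a constant $C$, depending only on $c$, such that
$\sE\exp(\sum_{a\in I}w_a)\le\exp(C\sum_aw_a\pi_a)$ whenever $0\le w_a\le c$.
\end{lemma}

\begin{proof}
Put $y_a=e^{w_a}-1$ and $\bar y=e^c-1$, so that $y_a\le\bar yw_a/c\le\bar y$. For
finite $N$, the polynomial $g(t)=\sE[\prod_{a\in I}(1+ty_a)\mid I\subseteq N]$ is
a constant multiple of $F_N^\varnothing$ evaluated at $z_a=\lambda(1+ty_a)$. By
Lemma~\ref{lem:zero} it has no zero with $\re t>-1/\bar y$. Therefore
$g(t)=\prod_\alpha(1+\alpha t)$ with $|\alpha|^2\le\bar y\re\alpha$, and
\[
 \log g(1)=\tfrac12\sum_\alpha\log(1+2\re\alpha+|\alpha|^2)
 \le(1+\bar y/2)\,g'(0)
 \le(1+\bar y/2)\frac{\sum_ay_a\pi_a}{\sP(I\subseteq N)} .
\]
Let $N$ exhaust the rows.
\end{proof}

\subsection{One and two common rows}
Take an independent replica $(I',S')$, and put $n=|I'|$, $r=|I\cap I'|$ and
$x=|S\cap S'|$. We read $0/0$ as $0$. Then
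\begin{equation}\label{eq:overlaps}
 \Sigma=\sE r,\qquad (1+d)^2U^2=\sE[rx],\qquad (1+d)^2V^2=\sE\tbinom r2 .
\end{equation}
Since $(r-1)_+^2\le2\binom r2$, this implies
\begin{equation}\label{eq:Sigma}
 \Sigma\le1+\sqrt2\,(1+d)V .
\end{equation}

With finitely many planes, $X_I$ is a quadratic form in each of its rows.
Writing $\xi_a\xi_a^\top=\Id+(\xi_a\xi_a^\top-\Id)$ in each row gives the
Hoeffding decomposition
\begin{equation}\label{eq:hoeffding}
 X_I^J=\sum_{E\subseteq I\cap J}X_{I,E},\qquad X_{I,E}=\Pi_{2|E|}X_I^E .
\end{equation}
The term $X_{I,E}$ depends only on the rows of $E$ and is centered in each of
them, so terms with different sets $E$ are orthogonal. These statements extend to
infinitely many planes. Indeed, the truncations of $X_I$ converge in $L^1$ and
are bounded in $L^3$ by Lemma~\ref{lem:moment}, so they converge in $L^2$.

\begin{lemma}[Low-order overlaps]\label{lem:low}
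For fixed $I,I'$ of positive probability,
\[
 \langle\Pi_2X_I,\Pi_2X_{I'}\rangle=\frac{4r}{mn}\,\sE[x\mid I,I'],\qquad
 \langle\Pi_4X_I,\Pi_4X_{I'}\rangle\ge\frac{\binom r2}{\max(m,n)^2}.
\]
\end{lemma}

\begin{proof}
By the approximation just described, we may assume that there are finitely many
planes. Let $2\le m=2k\le n=2l$. In this proof $\sP$ and $\sE$ are conditional on
$I,I'$. Put $w=\eta_k/\|\eta_k\|$ and $\bar S=\{2h-1,2h:h\in S\}$.

Each basis wedge in $\iota_{f_s}w$ has one incomplete plane, which identifies
$s$. These vectors are therefore orthogonal. For $a\in I$ and $y_s=\xi_a(f_s)$,
formula \eqref{eq:contract} gives
\[
 mX_I^{\{a\}}=\sum_s\sP(s\in\bar S)\,y_s^2 .
\]
As $\Var y_s^2=2$, each common row contributes $2\,\sE|\bar S\cap\bar S'|/(mn)$ to
the first inner product. This proves the first formula.

For a second row $a'\in I$ put $z_s=\xi_{a'}(f_s)$, $\Delta_{st}=y_sz_t-y_tz_s$
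and $\Delta_h=\Delta_{2h-1,2h}$. Contracting $w$ with both rows gives
$\sum_{s<t}\Delta_{st}\,\iota_{f_t}\iota_{f_s}w$. The incomplete planes again show
that two different vectors $\iota_{f_t}\iota_{f_s}w$ are orthogonal, unless both
remove a whole plane. If the planes are $h\ne h'$, the inner product is
\[
 \gamma_k(h,h')=\gamma_k(h',h)=\sqrt{b_{h'}/b_h}\;\sP(h\in S,\ h'\notin S).
\]
Hence
\[
 m(m-1)X_I^{\{a,a'\}}=\sum_{s<t}\sP(s,t\in\bar S)\,\Delta_{st}^2
 +2\sum_{h<h'}\gamma_k(h,h')\,\Delta_h\Delta_{h'} .
\]
The fourth-chaos parts of the terms are
\[
 (y_s^2-1)(z_t^2-1)+(y_t^2-1)(z_s^2-1)-2y_sy_tz_sz_t
 \qquad\text{and}\qquad\Delta_h\Delta_{h'},
\]
with squared norms $12$ and $4$. They are mutually orthogonal, since their
Hermite monomials involve different sets of coordinates. Also
$\gamma_k(h,h')\gamma_l(h',h)=\sP(h\in S\setminus S',\ h'\in S'\setminus S)$, and
these probabilities sum over ordered pairs to $\sE(k-x)(l-x)$. So each pair of
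common rows contributes
\[
 \frac{\sE\bigl[12\binom{2x}2+8(k-x)(l-x)\bigr]}{m(m-1)n(n-1)}
 \ge\frac{8\,\sE[x^2+(k-x)^2]}{m^2n^2}\ge\frac1{n^2}. \qedhere
\]
\end{proof}

By \eqref{eq:size}, the ratio $(1+m)/(1+d)$ is bounded in $L^2$ over all models
and scales. Its reciprocal is tight: for $\eps\le1/2$, the event
$1+m\le\eps(1+d)$ forces $d\ge1/(2\eps)$ and $m\le d$, so it has probability at
most $8\eps$. Let $\zeta$ be $rx$ or $\binom r2$, so that
$0\le\zeta\le\min(m,n)^2$. Along any sequence, the four ratios
\begin{equation}\label{eq:ratios}
 \frac\zeta{(1+d)^2},\qquad\frac\zeta{m^2},\qquad\frac\zeta{mn},\qquad
 \frac\zeta{\max(m,n)^2}
\end{equation}
therefore tend to zero in probability together or not at all. They are bounded
in $L^2$, the first because $\zeta\le mn$ and $m,n$ are independent. So
convergence in probability is the same as convergence in mean. Averaging
Lemma~\ref{lem:low} over $I,I'$ and using \eqref{eq:overlaps}, we obtain
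\begin{equation}\label{eq:dictionary}
 \begin{gathered}
 \|\Pi_2D\|_2\to0\iff U\to0,\\
 \|\Pi_4D\|_2\to0\implies V\to0\iff
 \mathbf1_{\{r\ge2\}}\,r/m\to0\ \text{in probability}.
 \end{gathered}
\end{equation}

\subsection{Necessity and sufficiency}
Both directions use the elementary bound
\begin{equation}\label{eq:kappa}
 \kappa(I,J)^s\le C_s\bigl(1+2^{|I\cap J|}(2/3)^{|I|}\bigr),\qquad s>0 .
\end{equation}
If $|I\cap J|\le2m/3$, it holds because $\kappa\le3$. Otherwise $\kappa\le1+m$,
whereas $2^{|I\cap J|}(2/3)^m\ge(32/27)^{m/3}$ grows exponentially.

\smallskip\noindent\emph{Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}.}
Form a row set $\mathcal E$ by independent fair coin tosses, and put
$\widetilde D=\E[D\mid\F_{\mathcal E}]=\sE X_I^{\mathcal E}$. Norms of
$\widetilde D$ include the average over $\mathcal E$. This average turns
$2^{|I\cap\mathcal E|}$ into $(3/2)^{|I|}$. So Jensen's inequality,
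Lemma~\ref{lem:moment} and \eqref{eq:kappa} give $\|\widetilde D\|_3^3\le2C_6$ in
every model. Under (i),
$\|\widetilde D-1\|_1\le\|D-1\|_1=2\E(1-D)_+\to0$. Interpolation and
\eqref{eq:hoeffding} now yield
\[
 \sum_{s\ge1}2^{-s}\|\Pi_{2s}D\|_2^2=\|\widetilde D-1\|_2^2\longrightarrow0,
\]
and (ii) follows from \eqref{eq:dictionary}.

\smallskip\noindent\emph{Proof of \textup{(ii)}$\Rightarrow$\textup{(iii)}.}
Fix an integer $p\ge2$ and take independent replicas $I_1,\dots,I_p$. Let
$E_t=\bigcup_{t'\ne t}I_{t'}$ and $\kappa_p=\kappa(I_1,E_1)$. Given the rows that
lie in two or more replicas, the $X_{I_t}$ are independent. The
arithmetic--geometric mean inequality and Lemma~\ref{lem:moment} therefore give
\begin{equation}\label{eq:replica}
 \E\prod_{t=1}^pX_{I_t}=\E\prod_{t=1}^pX_{I_t}^{E_t}
 \le\frac1p\sum_{t=1}^p\kappa(I_t,E_t)^{p(p-1)},
 \qquad\text{so}\qquad \E D^p\le\sE\kappa_p^{p(p-1)} .
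\end{equation}
Apply Lemma~\ref{lem:poisson} to $I_2,\dots,I_p$ with weights
$(\log4)\mathbf1_{I_1}$, and then to $I_1$ with weights proportional to $\pi_a$:
\[
 \sE\,4^{|I_1\cap E_1|}\le\sE\exp\Bigl(C(p-1)\sum_{a\in I_1}\pi_a\Bigr)
 \le e^{2C'_p\Sigma}.
\]
Here $C'_p$ depends only on $p$. By \eqref{eq:kappa}, Cauchy--Schwarz and
\eqref{eq:size},
\begin{equation}\label{eq:bounded}
 \sE\kappa_p^s\le C_s\bigl(1+e^{C'_p\Sigma-d/4}\bigr).
\end{equation}
Under (ii), the exponent is bounded above by \eqref{eq:Sigma}. So $\kappa_p$ and
$D$ are bounded in every $L^s$ along the sequence.

The variance of $D$ is the $\sE$-average of the covariance of $X_I$ and $X_{I'}$.
For $r\le1$ this covariance equals $\langle\Pi_2X_I,\Pi_2X_{I'}\rangle$, by
\eqref{eq:hoeffding}, and that inner product is nonnegative for every $r$. For
$r\ge2$ we use \eqref{eq:replica} with $p=2$. Thus
\[
 \Var D\le\|\Pi_2D\|_2^2+\sE\bigl[(\kappa_2^2-1)\mathbf1_{\{r\ge2\}}\bigr],
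 \qquad \kappa_2=\Bigl(1-\frac r{1+m}\Bigr)^{-1}.
\]
By \eqref{eq:dictionary}, the first term tends to zero and the integrand of the
second tends to zero in probability. That integrand is uniformly integrable by
\eqref{eq:bounded}. So $D\to1$ in $L^2$, hence in every $L^p$, and Doob's $L^p$
inequality gives (iii). Clearly (iii) implies (i).

\smallskip
Now let $d\to\infty$. If $V\to0$, then $\Sigma/d\to0$ by \eqref{eq:Sigma}.
Conversely, $\Sigma/d\to0$ makes $r/(1+d)\to0$ in probability. Both $rx$ and
$\binom r2$ are at most $rm$, so the ratios \eqref{eq:ratios} tend to zero, and
(ii) holds.

\subsection{Fixed data}
Let $Q,B$ be fixed and of infinite rank. Then all $\beta_k$ are positive, so $T$
has infinite rank and $d=\mathcal R_T(\lambda)/2$ increases continuously from $0$
to $\infty$. The criterion $\|\Pi_4D\|_2\to0$ follows from (iii). It implies
$V\to0$ by \eqref{eq:dictionary}, and hence $\Sigma/d\to0$.

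Order the eigenvalues decreasingly and put $\delta_n=nq_n/\sum_{a>n}q_a$, where
$n$ is now a row index. We show that $\Sigma/d\to0$ if and only if
$\delta_n\to0$. For $a>n$, replacing $n$ by $a$ in a set that contains $n$ but
not $a$ multiplies its probability by $q_a/q_n\le1$. Therefore
\begin{equation}\label{eq:swap}
 \pi_a-v_{na}=\frac{q_a}{q_n}(\pi_n-v_{na}).
\end{equation}
It follows that $\pi_a\le\pi_n$ and $0\le\pi_a-(q_a/q_n)\pi_n\le v_{na}$. We sum
over $a>n$, using $\sum_a\pi_a=2d$ and
$\sum_{a>n}v_{na}\le\sE[m\mathbf1_{\{n\in I\}}]\le(\pi_n\sE m^2)^{1/2}$. This gives
\begin{equation}\label{eq:sandwich}
 \frac{n\pi_n}{\delta_n}\le2d\le n+\frac{n\pi_n}{\delta_n}+(\pi_n\sE m^2)^{1/2}.
\end{equation}
If $\delta_n\to0$, take $n=\lceil\eps d\rceil$. Then $\pi_n\le2\delta_n/\eps\to0$
and $\Sigma\le n+2d\pi_n$, so $\limsup\Sigma/d\le\eps$ for every $\eps>0$.
Conversely, if $\Sigma/d\to0$, choose $\lambda$ with $d=n$. Then
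$n\pi_n^2\le\Sigma=o(n)$, so $\pi_n\to0$. As $\sE m^2=O(n^2)$,
\eqref{eq:sandwich} gives $\pi_n/\delta_n\ge1-o(1)$, and $\delta_n\to0$.

Put $\rho(t)=tN_Q(t)/\tau_Q(t)$. We have $\rho(t)\le\delta_n$ for
$q_{n+1}\le t<q_n$, and $\rho(q_n/2)\ge\delta_n/2$. So $\delta_n\to0$ exactly when
$\rho(t)\to0$. Finally, the monotone function $\tau_Q$ varies slowly at zero
exactly when $\psi(t):=\tau_Q(2t)/\tau_Q(t)\to1$. The eigenvalues in $(t,2t]$
have sum between $t(N_Q(t)-N_Q(2t))$ and $2tN_Q(t)$, so
\[
 \rho(t)-\tfrac12\psi(t)\rho(2t)\le\psi(t)-1\le2\rho(t).
\]
Thus $\rho\to0$ implies $\psi\to1$. If $\psi\to1$, then for each $\eps>0$ we have
$\rho(t)\le\frac34\rho(2t)+\eps$ for all small $t$. Since $\rho$ is bounded on
compact subintervals of $(0,\infty)$, iteration gives
$\limsup_{t\downarrow0}\rho(t)\le4\eps$.

\subsection{The predictable criterion}
Put $M_j=P_j/P$ and $\nu_j=\tr H_{i_j\mid J_{j-1}}^2$, which is
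$\G_{j-1}$-measurable. The martingale $M_j$ starts at $1$ and converges to $D$ in
$L^2$. By \eqref{eq:response},
\[
 \E[M_j^2\mid\G_{j-1}]=(1+2\nu_j)M_{j-1}^2 .
\]
Hence $2\E[\mathcal V\inf_jM_j^2]\le2\E\sum_j\nu_jM_{j-1}^2=\Var D$. Under (iii),
the variance tends to zero and $\inf_jM_j\to1$ in probability. This gives (iv).

Conversely, $M_j^2/\prod_{s\le j}(1+2\nu_s)$ is a martingale with mean one. For
$\delta>0$, predictability makes $\tau=\sup\{j:\nu_1+\dots+\nu_j\le\delta\}$ a
stopping time. It follows that $\E(M_{j\wedge\tau}-1)^2\le e^{2\delta}-1$ for all
$j$. On $\{\mathcal V\le\delta\}$ the stopped martingale converges to $D$. By
Fatou's lemma and Chebyshev's inequality,
\[
 \Pbb(|D-1|>\eps)\le\Pbb(\mathcal V>\delta)+(e^{2\delta}-1)/\eps^2 .
\]
So (iv) implies (i), and Theorem~\ref{thm:main} is proved. \qed

\section*{Declaration of AI use}
This paper, including its proofs, was written by the AI model Claude. It has not
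been refereed.

\end{document}
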